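\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\dd}{\,\mathrm d}
\title[A short proof of the Gaussian limits for Sylow subgroup counts]
{A short proof of the Gaussian limits for\\
Sylow subgroups of the multiplicative group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Guo recently proved a joint Gaussian law, with asymptotics for the
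means and covariances, for the number of non-cyclic Sylow subgroups of
$(\Z/n\Z)^\times$, the numbers of elementary abelian Sylow subgroups
of fixed ranks, and the number of primes dividing both Euler's and
Dedekind's functions at $n$. We give a short proof of the full theorem.
Once the number of large prime factors of $n$ is fixed, their residues
can be replaced by independent uniform units. The Chinese remainder
theorem then makes the contributions of different Sylow subgroups
exactly independent, and the classical central limit theorem applies.
\end{abstract}
\maketitle

\section{Introduction}
For a positive integer $n$, consider the counts
\begin{align*}
 W(n)&=\#\{q:\Syl_q(n)\text{ is not cyclic}\},\\
 C(n)&=\#\{q:q\mid\varphi(n),\ q\mid\psi(n)\},\\
 E_r(n)&=\#\{q:\Syl_q(n)\cong(\Z/q\Z)^r\}\qquad(r\ge2).
\end{align*}
Here $q$ runs over primes, $\Syl_q(n)$ is the Sylow $q$-subgroup of
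$(\Z/n\Z)^\times$, and $\varphi$ and $\psi(n)=n\prod_{p\mid n}(1+1/p)$
are the functions of Euler and Dedekind. In terms of Carmichael's
function $\lambda$, one has $W(n)=\omega(\varphi(n)/\lambda(n))$.

The normal order $\log_2n/\log_3n$ of $W(n)$ was found in 2021 by
Pollack \cite{Pollack}, who raised the question of a limit law. In
2026, Morales, Polanco, and Pollack \cite{MPP} showed that the normal
order of $E_r(n)$ is smaller by the factor $r(r-1)$. Guo \cite{Guo}
then answered Pollack's question with a joint Gaussian law for all these
counts, stated below as Theorem~\ref{thm:joint}. Our purpose is to give
a simpler proof of that theorem.

Following Guo, we call the primes $p\mid n$ \emph{inputs} and the
primes $q$ being counted \emph{outputs}. Guo works in the Kubilius
model, where the outputs are dependent because one input can affect
several of them. This dependence is controlled by a covariance bound
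involving discrete derivatives, by sums over shared inputs, and by an
inequality for associated random variables. Further mean-square
estimates remove the large inputs and pass from residue counts to
groups.

We avoid these steps by conditioning on the number $m$ of large inputs
and treating their residues as independent uniform units. Residues
modulo different $q^2$ are then independent, and they determine
everything we count. It remains only to let $m$ vary. Near its typical
value, a unit change in $m$ moves the conditional mean by
$O(1/\log_3x)$, while $m$ fluctuates by $O(\sqrt{\log_2x})$. The
product is smaller than the scale $\sqrt{\log_2x/\log_3x}$ of the
theorem. The deepest tool is Page's classical form of the prime number
theorem for progressions.

Several devices are borrowed. Boxes of integers whose prime factors lie
in prescribed short intervals are used by Smith \cite[\S6]{Smith}.
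Pollack and Singha Roy \cite{PSR} exploit the residues of the largest
prime factors of $n$ with the rest of $n$ frozen. Discarding one prime
to avoid an exceptional character is standard in work on prime gaps
\cite{FMT}. Passing between a fixed and a Poisson number of balls is
standard in occupancy theory \cite{Karlin,BG}, where the fixed-rank
covariances below also occur. From \cite{Guo} we keep the bound
\eqref{eq:BT}, the interpolation between moments in
Lemma~\ref{lem:tail}, the Poisson integral for the covariance matrix,
and the argument for its positive definiteness. All four are proved
again here, and no result of \cite{Guo} is assumed.

The symbol $\log_j$ stands for the $j$-fold natural logarithm, and
$p,q$ are always primes. The integer $n$ is uniform in $[1,x]$; the
subscript in $\Pp_x$, $\E_x$, $\Var_x$, $\Cov_x$ refers to this law.
Note that $\Pp_x(d\mid n)\le1/d$. We write $\|X\|_2=(\E X^2)^{1/2}$ and
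\[
 L=\log_2x,\qquad V=\frac{L}{\log L}=\frac{\log_2x}{\log_3x}.
\]
With $a_q=L/(q-1)$, Guo's centers are
\[
 A_W(x)=\sum_{q\ge5}\bigl(1-(1+a_q)e^{-a_q}\bigr),\quad
 A_C(x)=\sum_{q\ge5}(1-e^{-a_q})^2,\quad
 B_r(x)=\sum_{q\ge5}\frac{a_q^re^{-a_q}}{r!}.
\]

\begin{theorem}[Guo]\label{thm:joint}
Let $K\ge2$ be fixed and let $x\to\infty$. Under $\Pp_x$, the vector
\[
 V^{-1/2}\bigl(W-A_W(x),\ C-A_C(x),\ E_2-B_2(x),\ldots,E_K-B_K(x)\bigr)
\]
converges in distribution to the centered Gaussian law whose covariance
matrix $\Sigma=(\Sigma_{ij})_{0\le i,j\le K}$ is given, for
$2\le r,s\le K$, by
\begin{gather*}
 \Sigma_{00}=\tfrac12,\qquad\Sigma_{11}=6\log(9/8),\qquad
 \Sigma_{01}=\log(9/8),\\
 \Sigma_{0r}=\frac{r+1}{2^rr(r-1)},\qquad
 \Sigma_{1r}=\frac{2^{1-r}-3^{1-r}}{r(r-1)},\qquad
 \Sigma_{rs}=\frac{\ind_{\{r=s\}}}{r(r-1)}
             -\frac{(r+s-2)!}{2^{r+s-1}r!\,s!}.
\end{gather*}
This matrix is positive definite, and
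\[
 V^{-1}\Cov_x\bigl((W,C,E_2,\ldots,E_K)\bigr)\longrightarrow\Sigma.
\]
The means $\E_xW$, $\E_xC$, $\E_xE_r$ differ from $A_W(x)$, $A_C(x)$,
$B_r(x)$ by $O_K(\log_3x)$, so they may be used as centers instead.
Finally,
\[
 A_W(x)\sim V,\qquad A_C(x)\sim(2\log2)V,\qquad
 B_r(x)\sim\frac V{r(r-1)}.
\]
\end{theorem}

\section{The model and arithmetic estimates}
Fix $K\ge2$ and $b=(b_0,\ldots,b_K)\in\mathbb R^{K+1}$. Implied
constants may depend on $K$ and $b$, and $x$ is large. It will be
enough to study the single statistic
\[
 T=b_0W+b_1C+\sum_{r=2}^Kb_rE_r=\sum_qT_q,
\]
where $T_q=T_q(n)=O(1)$ is the contribution of the output $q$. This
section replaces $T$ by a model variable $Y$, with an error that is
bounded in mean square.

\subsection{Counts and the residue model}
Put
\[
 Q=L^8,\qquad y=\exp(Q^3),\qquad\eta=Q^{-5}.
\]
Let $n_w$ be the largest divisor of $n$ with no prime factor above $w$,
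and write
\[
 n=n_y\,p_1\cdots p_m,\qquad y<p_1\le\cdots\le p_m.
\]
The Tur\'an--Kubilius inequality \cite[Chapter III.3]{Tenenbaum} states
that $\Var_xg\ll\sum_{p^\nu\le x}g(p^\nu)^2/p^\nu$ for real additive
$g$. The function $m=m(n)$ is additive, with mean
$\sum_{y<p\le x}1/p+O(1)$, and $\log_2y=24\log L$. Hence
\begin{equation}\label{eq:m}
 \E_xm=L+O(\log L),\qquad\E_x(m-L)^2\ll L.
\end{equation}

Let $\QQ$ consist of the primes in $[5,Q]$ other than one prime $q_0$,
to be chosen in Lemma~\ref{lem:AP}, and put $M=\prod_{q\in\QQ}q^2$. Let
$u_1,u_2,\ldots$ be uniform in $(\Z/M\Z)^\times$, independent of each
other and of $n$. For $q\in\QQ$ define
\begin{align*}
 G_q&=\Syl_q(n_y)\times\prod_{i\le m}\Z/\gcd(u_i-1,q^2)\Z,\\
 Y_q&=b_0\ind\{G_q\text{ is not cyclic}\}
      +\sum_{r=2}^Kb_r\ind\{G_q\cong(\Z/q\Z)^r\}\\
 &\qquad+b_1\ind\Bigl\{q\mid\varphi(n_y)\prod_{i\le m}(u_i-1)
      \ \text{ and }\ q\mid\psi(n_y)\prod_{i\le m}(u_i+1)\Bigr\}.
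\end{align*}
The model is $Y=\sum_{q\in\QQ}Y_q$. It has two properties.
\begin{enumerate}
\item[(a)] \emph{Given $n$, the variables $Y_q$ are independent.}
Indeed, $Y_q$ involves the $u_i$ only modulo $q^2$, and the Chinese
remainder theorem applies.
\item[(b)] \emph{If the $p_i$ are distinct, substituting $p_i$ for
$u_i$ turns $Y_q$ into $T_q$.} Indeed,
$(\Z/n\Z)^\times\cong(\Z/n_y\Z)^\times\times\prod_i\Z/(p_i-1)\Z$.
Shortening a cyclic factor of a $q$-group from order $q^\nu>q^2$ to
order $q^2$ keeps the rank and leaves the group non-elementary. The
term with $b_1$ is correct by multiplicativity.
\end{enumerate}

\subsection{Prime sums}
The Brun--Titchmarsh inequality \cite[Theorem 3.9]{MV} gives
$\pi(t;d,\pm1)\ll t/(\varphi(d)\log(t/d))$ for $t\ge2d$. At most three
primes $p\le2d$ are $\pm1$ modulo $d$, and each is at least $d/2$.
Partial summation therefore yields
\begin{equation}\label{eq:BT}
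 \sum_{\substack{p\le w\\p\equiv\pm1\ (\mathrm{mod}\ d)}}\frac1p
 \ll\frac{\log_2w}{\varphi(d)}\qquad(d\ge2,\ w\ge16).
\end{equation}
The next lemma will handle both the large outputs and the small inputs.

\begin{lemma}\label{lem:moment}
Let $F$ be $\varphi$ or $\psi$, let $w\ge16$, and let $\mathcal R$ be a
finite set of primes. For $k=2,3$,
\[
 \E_x\bigl(\#\{q\in\mathcal R:q\mid F(n_w)\}\bigr)^k
 \ll\Bigl(1+\log_2w\sum_{q\in\mathcal R}\frac1q\Bigr)^k.
\]
\end{lemma}
\begin{proof}
Put $\epsilon=1$ if $F=\varphi$ and $\epsilon=-1$ if $F=\psi$. Suppose
that $F(n_w)$ is divisible by $d$, a product of $j\le3$ distinct
primes. For each $q\mid d$, either $q^2\mid n$ or some input $p\le w$
satisfies $p\equiv\epsilon\pmod q$. Group the $q$ of the second kind
according to a chosen such input. This gives a factorization
$d=d_0d_1\cdots d_l$, with $l\le j$ and $d_1,\ldots,d_l>1$, and
distinct primes $\rho_1,\ldots,\rho_l\le w$ such that
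\[
 \rho_i\equiv\epsilon\pmod{d_i},\qquad d_0\rho_1\cdots\rho_l\mid n.
\]
(The divisibility holds even if some $\rho_i$ divides $d_0$, since
$d_0^2\mid n$.) There are $O(1)$ factorizations, and
$\varphi(d_i)\gg d_i$. So \eqref{eq:BT} gives
$\Pp_x(d\mid F(n_w))\ll(\log_2w)^j/d$. Now expand the $k$th power and
apply this bound to the product of the distinct primes in each term.
\end{proof}

\begin{lemma}\label{lem:AP}
The prime $q_0$ can be chosen so that, for all $t\ge y$ and
$\gcd(a,M)=1$, the number of primes $p\equiv a\pmod M$ in
$(t,(1+\eta)t]$ is
\[
 \frac{\eta t}{\varphi(M)\log t}\,\bigl(1+O(\eta)\bigr).
\]
\end{lemma}
\begin{proof}
Page's theorem \cite[Corollary 11.17]{MV}, with higher prime powers
discarded, provides an absolute constant $c_0>0$ such that
\begin{equation}\label{eq:Page}
 \sum_{\substack{p\le t\\p\equiv a'\ (\mathrm{mod}\ D)}}\log p
 =\frac t{\varphi(D)}-\frac{\chi(a')t^\beta}{\beta\varphi(D)}
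  +O\bigl(te^{-c_0\sqrt{\log t}}\bigr)
\end{equation}
for $\gcd(a',D)=1$ and $D\le e^{c_0\sqrt{\log t}}$. Here $\chi$ is the
exceptional character modulo $D$ and $\beta$ is its real zero. This
character is nonprincipal and depends only on $D$. If it does not
exist, the middle term is absent.

Take $D=\prod_{5\le q\le Q}q^2\le16^Q$, which is allowed since
$\sqrt{\log t}\ge Q^{3/2}$. Choose $q_0$ so that the component of
$\chi$ modulo $q_0^2$ is nonprincipal, or put $q_0=5$ if there is no
$\chi$. Sum \eqref{eq:Page} over the $\varphi(q_0^2)$ reduced classes
$a'$ modulo $D$ that lie above $a$ modulo $M$. The middle terms cancel.
Thus the sum of $\log p$ over the primes in the lemma is
\[
 \frac{\eta t}{\varphi(M)}+O\bigl(Q^2te^{-c_0Q^{3/2}}\bigr)
 =\frac{\eta t}{\varphi(M)}\bigl(1+O(\eta)\bigr).
\]
Each of these primes has $\log p=(1+O(\eta))\log t$.
\end{proof}

\subsection{Removing large primes}
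Only the outputs need to be truncated. Put
$\widehat T=\sum_{q\in\QQ}T_q$.

\begin{lemma}\label{lem:tail}
We have $\|T-\widehat T\|_2\ll1$.
\end{lemma}
\begin{proof}
Let $R$ count the $q>Q$ with $T_q\ne0$, so that
$T-\widehat T\ll1+R$. For such a $q$, either $q^2\mid n$ or two
distinct inputs are $\pm1$ modulo $q$. By \eqref{eq:BT},
\[
 \E_xR\ll\sum_{q>Q}\frac{L^2}{q^2}\ll L^{-6}.
\]
Each such $q$ also divides $\varphi(n)$. Lemma~\ref{lem:moment}, with
$w=x$ and $\mathcal R$ the primes up to $x$, gives $\E_xR^3\ll L^6$.
By Cauchy--Schwarz, $\E_xR^2\le(\E_xR\cdot\E_xR^3)^{1/2}\ll1$.
\end{proof}

\subsection{Comparison with the group counts}

\begin{lemma}\label{lem:couple}
On an extension of the probability space of $n$, there is a variable
$Y'$ with the law of $Y$ such that $\|T-Y'\|_2\ll1$.
\end{lemma}
\begin{proof}
Cut $(y,\infty)$ into the intervals
$J_j=(y(1+\eta)^j,y(1+\eta)^{j+1}]$, $j\ge0$. The \emph{box} of $n$ is
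the set of integers $n_y\,p_1'\cdots p_m'$, where $p_i'$ is any prime in
the same interval as $p_i$. The boxes partition the positive integers.
Call a box \emph{good} if $m\le Q^3$, its $m$ intervals are distinct,
and it is contained in $[1,x]$.

If the box of $n\le x$ is not good, then $m>Q^3$, or $pp'\mid n$ for
two primes (possibly equal) in one interval, or $n>x(1+\eta)^{-Q^3}$.
By \eqref{eq:m} and the trivial bound $\sum_{p\in J_j}1/p\le2\eta$,
these events have total probability
\[
 \ll\frac L{Q^3}
   +\sum_j\Bigl(\sum_{p\in J_j,\ p\le x}\frac1p\Bigr)^2+\eta Q^3
 \ll\frac L{Q^3}+\eta L+\eta Q^3\ll Q^{-2}.
\]

Now condition on $n$ lying in a given good box. Then $n_y$ and $m$ are
fixed, and $p_1,\ldots,p_m$ are independent and uniform among the
primes of their intervals. By Lemma~\ref{lem:AP}, each $p_i\bmod M$ is
within total variation distance $O(\eta)$ of $u_i$. The vector of all
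$m$ residues is therefore within $O(m\eta)=O(Q^{-2})$ of
$(u_1,\ldots,u_m)$. By property (b), the same bound holds for the
conditional laws of $\widehat T$ and $Y$.

Averaging over boxes shows that the laws of $\widehat T$ and $Y$ are at
distance $O(Q^{-2})$. So there is a copy $Y'$ of $Y$ with
$\Pp(\widehat T\ne Y')\ll Q^{-2}$. Both variables are $O(Q)$, whence
$\|\widehat T-Y'\|_2\ll1$. Lemma~\ref{lem:tail} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:joint}}
By property (a), the conditional law of $Y$ is governed by
\[
 \mu=\E(Y\mid n)=\sum_{q\in\QQ}\E(Y_q\mid n),\qquad
 \tau^2=\Var(Y\mid n)=\sum_{q\in\QQ}\Var(Y_q\mid n).
\]
We show that these two quantities are nearly constant, identify the
constants, and then apply the central limit theorem.

\subsection{Means and variances in the model}
For integers $j,k\ge0$ and $2\le r\le K$, put
\[
 f_0(j,k)=\ind_{\{j\ge2\}},\qquad f_1(j,k)=\ind_{\{j\ge1,\,k\ge1\}},
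 \qquad f_r(j,k)=\ind_{\{j=r\}},\qquad f=\sum_{i=0}^Kb_if_i.
\]
Let $U_+,U_-$ be independent Poisson variables of mean $a\ge0$, and set
\[
 h(a)=\E f(U_+,U_-),\qquad v(a)=\Var f(U_+,U_-).
\]
Call $g(a)$ \emph{admissible} if it is $O(a^2)$ at zero and is a linear
combination of $1$ and functions $a^je^{-ca}$, with integers $j\ge0$
and $c>0$. The means and covariances of the $f_i(U_+,U_-)$, listed in
\S\ref{sec:matrix}, are admissible, and hence so are $h$ and $v$. For
admissible $g$ define
\[
 S_g(t)=\sum_{q\in\QQ}g\Bigl(\frac t{q-1}\Bigr),\qquad
 I(g)=\int_0^\infty g(a)\frac{\dd a}{a^2}.
\]

\begin{lemma}\label{lem:local}
We have $\|\mu-S_h(m)\|_2+\|\tau^2-S_v(m)\|_2\ll\log L$.
\end{lemma}
\begin{proof}
Fix $n$ and $q\in\QQ$, put $a=m/(q-1)$, and let $N_\pm$ count the
$i\le m$ with $u_i\equiv\pm1\pmod q$. A binomial variable with success
probability $\theta$ is within total variation distance $\theta$ of the
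Poisson variable with the same mean \cite[Theorem 1]{BH}. Apply this to
$N_++N_-$. Given their totals, the pairs $(N_+,N_-)$ and $(U_+,U_-)$
are both split by fair coin tosses. So their laws are within
$2/(q-1)$ of each other.

Next we compare $Y_q$ with $f(N_+,N_-)$. Suppose first that
$q\nmid\varphi(n_y)\psi(n_y)$. Then the two agree unless $N_+\le K$ and
one of these $N_+$ units is $1$ modulo $q^2$. This has probability at
most $K/q$. For any $q\in\QQ$, both equal $b_0+b_1$ when $N_+,N_->K$,
and
\[
 \Pp(N_\pm\le K\mid n)\le2^K\,\E(2^{-N_\pm}\mid n)\le2^Ke^{-m/(2q)}.
\]
As all the variables are bounded, $\E(Y_q\mid n)-h(a)$ and
$\Var(Y_q\mid n)-v(a)$ are
\[
 \ll\frac1q+\ind\{q\mid\varphi(n_y)\psi(n_y)\}\,e^{-m/(2q)}.
\]
The sum of this bound over $q\in\QQ$ is
\[
 \ll\log L+\sqrt L\,e^{-m/(2\sqrt L)}
   +\#\{\sqrt L<q\le Q:q\mid\varphi(n_y)\psi(n_y)\}.
\]
The middle term has norm $O(1)$, since $\Pp_x(m<L/2)\ll1/L$ by
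\eqref{eq:m}. The last term has norm $O(\log L)$ by
Lemma~\ref{lem:moment}, since $\log_2y\ll\log L$ and
$\sum_{\sqrt L<q\le Q}1/q\ll1$.
\end{proof}

\begin{lemma}\label{lem:smooth}
For each fixed admissible $g$,
\begin{gather}
 S_g(L)=\sum_{q\ge5}g(a_q)+O(1)=\bigl(I(g)+o(1)\bigr)V,
 \label{eq:PNT}\\
 \|S_g(m)-S_g(L)\|_2\ll\frac{\sqrt L}{\log L},\qquad
 \E_xS_g(m)=S_g(L)+O(1).\label{eq:flat}
\end{gather}
\end{lemma}
\begin{proof}
We have $a^jg^{(j)}(a)\ll\min(1,a^2)$ for $j=0,1,2$. The prime $q_0$
and the primes $q>Q$ thus contribute $O(1+L^2/Q)=O(1)$ to
$\sum_{q\ge5}g(a_q)$. For fixed $\varepsilon\in(0,1)$, the prime number
theorem and partial summation show that the primes in
$(\varepsilon L,L/\varepsilon]$ contribute
$V\int_\varepsilon^{1/\varepsilon}g(1/u)\dd u+o(V)$. The others
contribute $O(\varepsilon V)$ for large $x$. Letting $\varepsilon\to0$
gives \eqref{eq:PNT}.

By Chebyshev's upper bound for the primes,
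\[
 t^jS_g^{(j)}(t)\ll\sum_q\min\Bigl(1,\frac{t^2}{q^2}\Bigr)
 \ll\frac t{\log t}\qquad(t\ge2,\ j=0,1,2).
\]
In particular $S_g'(L)\ll1/\log L$. For every $m\ge0$ we obtain
\[
 S_g(m)-S_g(L)\ll\frac{|m-L|}{\log L},\qquad
 S_g(m)-S_g(L)-S_g'(L)(m-L)\ll\frac{(m-L)^2}{L\log L}.
\]
For $m\ge L/2$ this is Taylor's theorem, and for $m<L/2$ both left
sides are $O(V)$. Now \eqref{eq:flat} follows from \eqref{eq:m}.
\end{proof}

Put
\[
 A=\sum_{q\ge5}h(a_q)=b_0A_W(x)+b_1A_C(x)+\sum_{r=2}^Kb_rB_r(x).
\]
The two lemmas together give
\begin{equation}\label{eq:key}
 \E_x\mu=A+O(\log L),\quad
 \|\mu-A\|_2\ll\frac{\sqrt L}{\log L}=o(\sqrt V),\quad
 \|\tau^2-I(v)V\|_2=o(V).
\end{equation}

\subsection{The model covariance matrix}\label{sec:matrix}
For admissible $g$, integration by parts gives
$I(g)=\int_0^\infty g'(a)\dd a/a$. Since $g'(0)=0$, the coefficients of
the pure exponentials in $g'$ sum to zero. They are integrated by
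Frullani's formula $\int_0^\infty(e^{-ca}-e^{-a})\dd a/a=-\log c$, and
the other terms are gamma integrals. It follows that $I(g)$ is obtained
from $g$ by the termwise substitutions
\[
 1\mapsto0,\quad e^{-ca}\mapsto c\log c,\quad
 ae^{-ca}\mapsto-1-\log c,\quad
 a^je^{-ca}\mapsto\frac{(j-2)!}{c^{\,j-1}}\quad(j\ge2).
\]
Evaluating the $f_i$ at $(U_+,U_-)$, we get the following table for
$2\le r,s\le K$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
 &g(a)&I(g)\\\hline
 \E f_0&1-(1+a)e^{-a}&1\\
 \E f_1&1-2e^{-a}+e^{-2a}&2\log2\\
 \E f_r&a^re^{-a}/r!&1/(r(r-1))\\\hline
 \Var f_0&(1+a)e^{-a}-(1+a)^2e^{-2a}&1/2\\
 \Var f_1&2e^{-a}-5e^{-2a}+4e^{-3a}-e^{-4a}&6\log(9/8)\\
 \Cov(f_0,f_1)&e^{-a}-(2+a)e^{-2a}+(1+a)e^{-3a}&\log(9/8)\\
 \Cov(f_0,f_r)&(a^r+a^{r+1})e^{-2a}/r!&\Sigma_{0r}\\
 \Cov(f_1,f_r)&a^r(e^{-2a}-e^{-3a})/r!&\Sigma_{1r}\\
 \Cov(f_r,f_s)&\ind_{\{r=s\}}a^re^{-a}/r!-a^{r+s}e^{-2a}/(r!\,s!)
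   &\Sigma_{rs}
\end{array}
\]
With \eqref{eq:PNT}, the first three rows prove the asymptotics of the
centers. The other rows show that $I(v)=b^{\mathsf T}\Sigma b$.

If $b\ne0$, then $f$ is not constant, because
\[
 f(0,0)=0,\qquad f(1,1)=b_1,\qquad f(K+1,0)=b_0,\qquad f(r,0)=b_0+b_r.
\]
Hence $v(a)>0$ for all $a>0$, and $I(v)>0$. Thus $\Sigma$ is positive
definite.

\subsection{The Gaussian limit in the model}
From \eqref{eq:key} we read off
\begin{equation}\label{eq:moments}
 \E Y=A+O(\log L),\qquad
 \Var Y=\E_x\tau^2+\Var_x\mu=\bigl(b^{\mathsf T}\Sigma b+o(1)\bigr)V.
\end{equation}
Let $b\ne0$, and let $\Phi$ be the standard normal distribution
function. By the Berry--Esseen theorem \cite[\S XVI.5]{Feller}, a sum
of independent, uniformly bounded variables with total variance
$\tau^2>0$ has, after standardization, a distribution function within
$O(1/\tau)$ of $\Phi$. By property (a), for real $\xi$ and each $n$
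with $\tau>0$,
\[
 \Pp\Bigl(\frac{Y-A}{\sqrt V}\le\xi\Bigm|n\Bigr)
 =\Phi\Bigl(\frac{\xi\sqrt V+A-\mu}\tau\Bigr)+O\Bigl(\frac1\tau\Bigr).
\]
By \eqref{eq:key}, we have $(\mu-A)/\sqrt V\to0$ and
$\tau^2/V\to b^{\mathsf T}\Sigma b>0$ in probability. So the
conditional probability tends in probability to
$\Phi(\xi/\sqrt{b^{\mathsf T}\Sigma b})$. Averaging over $n$ shows that
$(Y-A)/\sqrt V$ converges in distribution to
$N(0,b^{\mathsf T}\Sigma b)$.

\subsection{Return to the arithmetic counts}
By Lemma~\ref{lem:couple}, the means of $T$ and $Y$ differ by $O(1)$,
as do their standard deviations, and $(T-Y')/\sqrt V\to0$ in
probability. Hence \eqref{eq:moments} holds with $T$ in place of $Y$,
and $(T-A)/\sqrt V$ also converges in distribution to
$N(0,b^{\mathsf T}\Sigma b)$.

This is true for every fixed $b\ne0$. The Cram\'er--Wold device gives
the joint limit, and polarization gives the covariances. Taking $b$ to
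be a coordinate vector gives the means. Their error $O(\log L)$ is
$o(\sqrt V)$, so they can serve as centers. All assertions of
Theorem~\ref{thm:joint} are now established. \qed

\begin{remark}
In this model the whole dependence between different outputs is carried
by the conditional mean $\mu$. By \eqref{eq:key}, its variance is
$O(V/\log_3x)$, which is why the limit is the one predicted by
independent outputs. As in \cite{Guo}, the bound $K$ on the ranks does
not grow with $x$.
\end{remark}

\section*{Declaration of AI use}
The argument and the text of this paper were produced by an AI system.

\end{document}
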